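\documentclass[oneside,a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,a4paper,hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\tO}{\widetilde O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title[Chirality transitions beyond the exponent $1/4$]{Chirality transitions in the constrained helical XY-model: beyond the exponent $1/4$}
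\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuum limit of a frustrated spin chain at distance $\delta_n$ from the Landau-Lifschitz point, with spins confined to $k_n$ arbitrary great circles of $\Sf^2$. Cicalese, Reggiani and Solombrino showed that for $k_n\ll\delta_n^{-1/4}$ the $\Gamma$-limit counts the jumps of the chirality, and stated that this range is sharp. We prove that it is not: the same limit holds for $k_n\le\delta_n^{-1/4-c}$, with an absolute constant $c>0$. We also show that it can fail with $\delta_n^{-20/79}$ circles, so that the critical exponent lies in $(1/4,20/79]$. For equally spaced meridians we determine the exact threshold, which is $\delta_n^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin system is frustrated when its interactions cannot all be minimized at once. One of the simplest examples is a chain in which neighboring spins prefer to be parallel and spins at distance two prefer to be antiparallel. The compromise is a helix, whose oriented axis is called the chirality. Such chains are the rows of the helical XY model on $\Z^2$, and they govern that model when the rows are strongly coupled. This paper is about the energy needed to change the chirality of a chain.

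\medskip

Helices appear at the Landau-Lifschitz point. At distance $\delta_n\to0$ from it, and on a lattice of spacing $\lambda_n\ll\sqrt{\delta_n}$, the renormalized energy of the chain is
\begin{equation}\label{Hn}
H_n(u)=\frac12\sum_i\lambda_n\,|u^{i+1}-2(1-\delta_n)u^i+u^{i-1}|^2 .
\end{equation}
For spins in $\Sf^1$, Cicalese and Solombrino \cite{CiSol} proved that $H_n/(\sqrt2\lambda_n\delta_n^{3/2})$ $\Gamma$-converges to $8/3$ times the number of jumps of the chirality (see \cite{CiFoOr} for a two-dimensional counterpart). For spins in $\Sf^2$ the axis can turn slowly, and Cicalese, Ruf and Solombrino \cite{CiRuSol} proved that transitions cost nothing at this scale.

Cicalese, Reggiani and Solombrino \cite{CRS} interpolate between these two cases, in the spirit of the $N$-clock model \cite{COR}, by confining the spins to $k_n$ great circles. Their main theorem says that the behavior of the $\Sf^1$ model persists, for every choice of the circles, if $k_n\delta_n^{1/4}\to0$. They also state that this condition is sharp, on the basis of an example with $k_n\sim\delta_n^{-1/4}$. We know of no later improvement.

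\medskip

In Theorem \ref{thm:main} we extend their theorem, still for arbitrary circles, to
\[
k_n\le\delta_n^{-1/4-c},
\]
where $c>0$ is an absolute constant. In particular the exponent $1/4$ is not sharp. Remark \ref{rem:gap} identifies the energy term that is missing in the example of \cite{CRS}. In Theorem \ref{thm:example} we give a different example, with $\delta_n^{-20/79}$ circles, in which the chirality does turn continuously with bounded energy. The critical exponent is therefore larger than $1/4$ and at most $20/79=1/4+1/316$. We do not determine its exact value, and we do not compute $c$. For the model that motivates \cite{CRS}, in which the circles are equally spaced meridians, we do find the exact threshold: by Theorem \ref{thm:clock} it is $\delta_n^{-1/2}$.

The proof of Theorem \ref{thm:main} starts from two ideas of \cite{CRS}. Among $k_n+1$ consecutive spins two lie on the same circle, and then the chirality is close to the normal of that circle. Moreover, the part of the chain between two visits to the same normal can be ignored. What is left consists of $O(k_n)$ windows of $O(k_n)$ spins, and the Cauchy-Schwarz inequality gives the exponent $1/4$. We show that this count cannot be nearly attained, because the spins must also advance with almost constant step. If it were, an incidence theorem (Theorem \ref{thm:inc}) would produce two very close circles, with normals near some $q$, that are used in the same way by many windows. This confines the chirality $\zeta$ of these windows to a quartic curve $|\zeta\times q|^2=\zeta\cdot a$. Such windows move $\zeta$ only towards or away from $q$, so a second pair of circles is needed to keep $\zeta$ on the curve. But the two resulting quartics meet in finitely many points.

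The incidence theorem is in the spirit of the work of Elekes and Szab\'o \cite{ES}, in that too many coincidences force an additive structure. Its proof uses double counting as in \cite{KST} and localization to small cells as in \cite{Sol}. It needs no result from these papers.

\section{Notation and Preliminaries}

We write $\hat z=z/|z|$. Given a small $\delta>0$ we set $\eps=\sqrt{2\delta}$. A \emph{chain} is a sequence $u=(u^0,\dots,u^L)$ in $\Sf^2$ with $L\ge2/\eps$, and its \emph{sites} are $1,\dots,L-1$. Its chirality and energy density are
\[
z^i=\frac{u^i\times u^{i+1}}{\eps},\qquad F_i=\eps^{-3}\,|u^{i+1}-(2-\eps^2)u^i+u^{i-1}|^2 .
\]
We write $F(J)=\sum_{i\in J}F_i$, and $F(u)$ for the sum over all sites. Thus $F(u)$ is the energy \eqref{Hn} divided by $\sqrt2\lambda_n\delta_n^{3/2}$. Put $v_i=|u^{i+1}-u^i|/\eps$ and $m_i=(v_{i-1}^2+v_i^2)/2$. Then $|z^i|^2=v_i^2(1-\eps^2v_i^2/4)$. Splitting into components orthogonal and parallel to $u^i$ gives
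\begin{equation}\label{diff}
u^{i+1}-u^i=\eps z^i\times u^i-\tfrac12\eps^2v_i^2u^i,\qquad
u^{i+1}-2u^i+u^{i-1}=\eps(z^i-z^{i-1})\times u^i-\eps^2m_iu^i .
\end{equation}
Consequently
\begin{equation}\label{MM}
F_i=\eps(1-m_i)^2+\eps^{-1}|z^i-z^{i-1}|^2,\qquad
\sum_{i\in J}|z^i-z^{i-1}|\le\big(\eps\,\#J\,F(J)\big)^{1/2}.
\end{equation}
We partition the sites into \emph{unit intervals}, each made of between $1/\eps$ and $3/\eps$ consecutive sites.

\begin{lem}\label{lem:speed}
Let $\eps$ be small and $F(u)\le1/\eps$. Then $v_i\le2|z^i|$ for all $i$, and on every unit interval $J$ we have $\big||z^i|-1\big|\le C(F(J)^{1/2}+\eps)$.
\end{lem}

\begin{proof}
By \eqref{MM}, $\eps^2v_i^2\le C\eps$, which gives the first claim. Some $i\in J$ has $|1-m_i|\le F(J)^{1/2}$. For this $i$, the numbers $v_{i-1},v_i$ differ from $|z^{i-1}|,|z^i|$ by at most $C\eps$, and $\sqrt{m_i}$ lies between them. The inequality in \eqref{MM} concludes the proof.
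\end{proof}

The next lemma is a form of the first step in the proof of \cite[Proposition 3.1]{CRS}.

\begin{lem}\label{lem:chord}
Let $i<j$. Assume that $u^l\cdot u^i>0$ for $i\le l\le j$, and that $z^l\ne0$ and $|\hat z^l-\hat z^i|\le\omega<1$ for $i\le l<j$. If $q\in\Sf^2$ is orthogonal to $u^i$ and $u^j$, then $\hat z^i$ is within $2\omega$ of $q$ or of $-q$.
\end{lem}

\begin{proof}
Let $\bar u^l=u^l/(u^l\cdot u^i)$. Then $\bar u^{l+1}-\bar u^l$ is a positive multiple of $\hat z^l\times u^i$. Hence $u^i\times\bar u^j$ is a positive combination of the projections of the $\hat z^l$ onto $(u^i)^\perp$. Each projection is within $\omega$ of $\hat z^i$, and $u^i\times\bar u^j$ is parallel to $q$.
\end{proof}

We will build chains by sampling curves with the step $\tau=2\arcsin(\eps/2)$.

\begin{lem}\label{lem:sample}
If $\gamma\in C^{1,1}([0,L\tau];\Sf^2)$ and $u^i=\gamma(i\tau)$, then $F(u)\le\int|\gamma''+\gamma|^2\,dt$. Where $\gamma$ runs along a great circle with speed $v$, the integrand is $(1-v^2)^2+(v')^2$.
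\end{lem}

\begin{proof}
Since $2\cos\tau=2-\eps^2$, we have
\[
u^{i+1}-(2-\eps^2)u^i+u^{i-1}=\int_{-\tau}^{\tau}\sin(\tau-|t|)\,(\gamma''+\gamma)(i\tau+t)\,dt .
\]
The kernel has integral $\eps^2$, and its translates by $\tau\Z$ add up to at most $\eps$. Apply Jensen's inequality and sum over $i$. The last statement is a direct computation.
\end{proof}

\section{Main results}

A \emph{configuration of $k$ circles} is a set $Q=-Q\subset\Sf^2$ with $2k$ elements. We include both normals because a circle can be traveled in both directions. A chain is \emph{admissible} for $Q$ if each spin is orthogonal to some element of $Q$.

Throughout, $I=[0,1]$, $\delta_n\to0$, $\lambda_n/\sqrt{\delta_n}\to0$, and $Q_n$ is a configuration of $k_n$ circles. We take $L=\lfloor1/\lambda_n\rfloor$ and identify $(z^i)$ with the function equal to $z^i$ on $I\cap\lambda_n[i,i+1)$, where $z^L:=z^{L-1}$. For $z\in L^1(I;\R^3)$ we set
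\[
\cF_n(z)=\inf\{F(u):\ u\text{ is admissible for }Q_n,\ v_0=v_{L-1},\ u\text{ has chirality }z\},
\]
with $\inf\emptyset=+\infty$. This is the functional $H_n^{sl,k_n}/(\sqrt2\lambda_n\delta_n^{3/2})$ of \cite{CRS}. We denote by $\overline Q$ the Kuratowski limit of $Q_n$, which exists after passing to a subsequence. The space $BV_{\rm pc}(I,\overline Q)$ consists of the piecewise constant functions $z\colon I\to\overline Q$ with finite jump set $S(z)$.

The key estimate says that the chirality cannot turn unless it nearly vanishes.

\begin{prop}\label{prop:rigid}
There are absolute constants $c\in(0,1/4)$ and $\delta_0>0$ with the following property. Let $\delta\le\delta_0$, and let $u$ be admissible for a configuration of at most $\delta^{-1/4-c}$ circles, with $F(u)\le\delta^{-c}$. If $|z^i|\ge\delta^c$ on an interval $J$ of sites, then $|\hat z^i-\hat z^j|\le\delta^c$ for all $i,j\in J$.
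\end{prop}

\begin{thm}\label{thm:main}
Assume that $k_n\le\delta_n^{-1/4-c}$. Then every sequence with $\sup_n\cF_n(z_n)<\infty$ has a subsequence converging in $L^1$ to an element of $BV_{\rm pc}(I,\overline Q)$. Moreover $\cF_n$ $\Gamma$-converges in $L^1$ to
\[
\cF(z)=\begin{cases}\frac83\,\#S(z)&\text{if }z\in BV_{\rm pc}(I,\overline Q),\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

Both conclusions can fail at a slightly larger exponent.

\begin{thm}\label{thm:example}
Assume that $\lambda_n\le\delta_n^{4/5}$. For large $n$ there are configurations with $k_n\le\delta_n^{-20/79}$, and functions $z_n$ with $\cF_n(z_n)\le1$, such that $z_n$ converges uniformly to a nonconstant smooth function.
\end{thm}

In the \emph{clock model}, $Q_n=\{(\cos(\pi l/k_n),\sin(\pi l/k_n),0):l\in\Z\}$ with $k_n\to\infty$. Here $\overline Q$ is the equator.

\begin{thm}\label{thm:clock}
Consider the clock model.
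\begin{itemize}
\item[(i)] If $k_n\sqrt{\delta_n}\to0$, the conclusions of Theorem \ref{thm:main} hold.
\item[(ii)] If $\inf_nk_n\sqrt{\delta_n}>0$ and $\lambda_n/\delta_n\to0$, then $\cF$ is not the $\Gamma$-limit. More precisely, there is $C$ such that $\Gamma\text{-}\limsup_n\cF_n(z)\le C|z^+-z^-|$ for every $z\in BV_{\rm pc}(I,\overline Q)$ with a single jump, from $z^-$ to $z^+$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:gap}
The proof of \cite[Theorem 3.4]{CRS} (we refer to the arXiv version) considers a configuration with $k_n\sim\delta_n^{-1/4}$ whose limit $\overline Q$ contains an arc. It claims that the $\Gamma$-limsup is bounded by a multiple of the total variation. This is incompatible with Theorem \ref{thm:main}, and the gap is the following. The recovery sequence crosses meridians at distance $\eps_n$ from each other, one per step, with slope $\beta=m\delta_n^{1/4}$. Its speed $v_i$ there is $\sqrt{1+\beta^2}+o(1)$, whereas the rest of each revolution is run at speed $1$. The cost of changing speed is not counted. By Lemma \ref{lem:speed}, for $\beta$ of order one this cost is bounded below by a positive constant in each revolution, and the number of revolutions is of order $\delta_n^{-1/4}$.
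\end{rem}

\section{Discrete curves on an arrangement of lines}\label{sec:inc}

In this section all objects depend on a parameter $N$ that tends to infinity along a sequence, and conclusions hold up to subsequences. We write $A\la B$, or $A=\tO(B)$, if $|A|\le N^{o(1)}B$, uniformly in the curves and points under consideration. We write $A\approx B$ if $A\la B\la A$. A point $p=(x,y)$ will represent the line $\{X+xY=y\}$ of the $(X,Y)$-plane.

\begin{defn}\label{def:system}
A \emph{system} consists of a number $\rho\in[1/N,1]$, a set $\cP\subset[-1,1]\times\R$ of $\la N$ points, a family $\cW$ of $\la N$ curves, and a set $\cI\subset\cW\times\cP$ of \emph{incidences}. Each curve $w=(X,Y)$ is of class $C^{1,1}$ on an interval of length $\la N$. Each incidence $(w,p)$ has an integer \emph{time} $j_w(p)$ at which $X+xY=y$, and the times on a given curve are distinct. With
\[
\alpha=X',\qquad\beta=Y'/\rho,\qquad\theta=\beta/\alpha,\qquad\psi=Y/(N^2\rho),
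\]
we require the following.
\begin{itemize}
\item[(S1)] $|X|+|Y|\la N$, $\ |\psi|\le1$, $\ 0<\alpha\approx1$, $\ \rho|\theta|\le\frac12$, and $|\alpha'|+|\beta'|\la N^{-2}$.
\item[(S2)] $\alpha^2(1+\psi^2)^{-1}+\beta^2(1+\psi^2)^{-2}=1+\tO(N^{-1/4})$.
\item[(S3)] For $r\ge1/N$, at most $\tO(rN)$ curves have a value of $(\psi,\theta)$ in any given disc of radius $r$.
\end{itemize}
A set of incidences is \emph{dense} if it has $\ga N^2$ elements.
\end{defn}

Note that $\psi,\alpha,\beta,\theta$ oscillate by $\tO(1/N)$ along a curve. We will often use two forms of the pigeonhole principle. If a dense set is split into $\tO(1)$ classes, one class is dense. If a nonnegative function has average $\la A$ on a dense set, it is $\la A$ on a dense subset.

Given incidences $(w,p)$ and $(w,p_i)$, we write $p_i=(x_i,y_i)=p+(\xi_i,\eta_i)$ and $h_i=j_w(p_i)-j_w(p)$. We evaluate $X,Y,\alpha,\beta,\theta$ at the time $j_w(p)$. Taylor's formula gives
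\begin{equation}\label{basic}
\eta_i=\xi_iY+h_i\alpha(1+\rho x_i\theta)+\tO(h_i^2N^{-2}),\qquad\text{and so}\qquad|\eta_i-\xi_iY|\la|h_i| .
\end{equation}

\begin{thm}\label{thm:inc}
If $\cI$ is dense, there are $p,p_1\in\cP$ with $N^2\rho|\xi_1|+|\eta_1|\la1$ and an integer $0<h\la1$ such that $\ga N$ curves are incident to both points with $j_w(p_1)=j_w(p)+h$.
\end{thm}

A \emph{pattern} based at $p$ is a tuple $(p,p_1,p_2,h_1,h_2)$ in which $0,h_1,h_2$ are distinct integers. A curve \emph{realizes} it if it is incident to the three points with these time differences.

\begin{lem}\label{lem:three}
Consider a pattern with $|h_i|\le H$ and $\operatorname{diam}\{x,x_1,x_2\}\ge s>0$. For the curves realizing it, $(\psi,\alpha,\beta)$ lies in the union of two balls of radius $\tO(r)$, where $r^2=N^{-1/4}+H^2/(N^2\rho s)$.
\end{lem}

\begin{proof}
After permuting the points and doubling $H$, we may assume $|\xi_1|,|\xi_2|\ge s/2$. By \eqref{basic}, $Y=\eta_1/\xi_1+\tO(H/s)$, so $\psi$ is determined up to $\tO(r^2)$. By (S2), $(\alpha,\beta)$ is then within $\tO(r^2)$ of a fixed ellipse with semiaxes in $[1,2]$. Dividing \eqref{basic} by $\xi_i$ and subtracting, we get
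\[
\Big(\frac{h_1}{\xi_1}-\frac{h_2}{\xi_2}\Big)(\alpha+\rho x\beta)+\rho(h_1-h_2)\beta=\frac{\eta_1}{\xi_1}-\frac{\eta_2}{\xi_2}+\tO\Big(\frac{H^2}{N^2s}\Big).
\]
The linear form on the left has norm at least $\rho/2$, as one sees by evaluating it at $(\alpha,\beta)=(-\rho x,1)$. So $(\alpha,\beta)$ is also within $\tO(r^2)$ of a fixed line. The curvature of the ellipse is bounded below, and the claim follows.
\end{proof}

We call a family of patterns \emph{bent} at scale $s$ if, uniformly in the family,
\[
|h_1|\la1,\qquad|h_2|\la Ns,\qquad|\xi_1|\approx s,\qquad|\xi_2|\la s,\qquad4|\xi_2/h_2|\le|\xi_1/h_1| .
\]
Two curves can share a bent pattern only where they almost cross. This gives the following bound.

\begin{lem}\label{lem:cross}
Assign to each $(w,p)$ in a dense set a pattern based at $p$ and realized by $w$. If these patterns form a bent family, then $\ga N^2$ of them are distinct.
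\end{lem}

\begin{proof}
Let $w$ and $\bar w$ share a pattern based at $p$, and let $\Delta$ denote the difference of their values at $p$. Subtract the two instances of \eqref{basic} and divide by $h_i(1+\rho x_i\theta)$. This gives
\[
c_i\Delta Y+\Delta\alpha+\frac{\bar\alpha\rho x_i}{1+\rho x_i\theta}\,\Delta\theta=\tO(s/N),\qquad c_i=\frac{\xi_i}{h_i(1+\rho x_i\theta)},\qquad i=1,2 .
\]
Since $1+\rho x_i\theta\in[\frac12,\frac32]$, we have $|c_1-c_2|\ge\frac16|\xi_1/h_1|\approx s$. Also $|x_1-x_2|\la s$. Subtracting the two equations yields $|\Delta Y|\la\rho+1/N\la\rho$. Since $\Delta X=-x\Delta Y$, also $|\Delta X|\la\rho$.

Fix a value $\theta_w$ of $\theta$ on each curve and let $d=|\theta_w-\theta_{\bar w}|$. Suppose that $w,\bar w$ share patterns at two base points, and let $D\la N$ be the increment of $X$ along $w$ between them. The increment of $Y-\rho\theta_wX$ is $\tO(\rho)$ along $w$ and $\pm\rho dD+\tO(\rho)$ along $\bar w$. By the previous paragraph the two increments differ by $\tO(\rho)$, so $dD\la1$. Since times are distinct integers and $\alpha\approx1$, the two curves share patterns at $\la(d+1/N)^{-1}$ base points.

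Curves that share a pattern have values of $\psi$ within $\tO(1/N)$. By (S3) and a dyadic sum over $d$, there are therefore $\la N^2$ triples $(w,\bar w,p)$ in which $(w,p)$ and $(\bar w,p)$ are assigned the same pattern. The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{lem}\label{lem:cell}
Let $s>0$ and $H,A\ge1$. Let $\cI'\subset\cI$ be dense, and assume that each curve has $\la A$ incidences in $\cI'$ with $(x,j_w(p))$ in any given $s\times H$ rectangle. Given $1\le K\la1$, there is a dense set $\cI''\subset\cI'$ on which the cell
\[
\mathcal C(w,p)=\{(x^*,y^*)\in\cP:\ |x^*-x|\le s,\ |y^*-X-x^*Y|\le KH\}
\]
has $\la A$ elements. For a suitable $K$, the following holds as well. Fix $p$, and let $(w,p)\in\cI''$ vary with $Y$ in a fixed interval of length $H/s$. Then the points $p_1$ with $(w,p_1)\in\cI$, $|\xi_1|\le s$ and $|h_1|\le H$ all belong to one set of $\la A$ points.
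\end{lem}

\begin{proof}
Fix $w$ and $(x^*,y^*)$. The function $X+x^*Y$ has derivative at least $\alpha/2$, so it is within $KH$ of $y^*$ only on a time interval of length $\la H$. Thus $(x^*,y^*)$ belongs to $\la A$ of the cells $\mathcal C(w,p)$ with $(w,p)\in\cI'$. It follows that $\sum_{\cI'}\#\mathcal C\la AN^2$, which proves the first claim. Since $y_1-X-x_1Y=\eta_1-\xi_1Y$, formula \eqref{basic} shows that the points in the second claim lie in the cell of any one of the incidences considered.
\end{proof}

Let $\kappa\in(0,1)$ be fixed. We say that $\cI'\subset\cI$ has \emph{$\kappa$-close successors} if for each $(w,p)\in\cI'$ there is $(w,p_1)\in\cI$ with $0<h_1\la1$ and $|\xi_1|\le N^{-\kappa}$.

\begin{lem}\label{lem:succ}
If a dense set has $\kappa$-close successors, then it has a dense subset on which $(p_1,h_1)$ depends only on $p$.
\end{lem}

\begin{proof}
We may assume that $h_1$ is constant and that, for some $s\in[1/N,2N^{-\kappa}]$, we have $|\xi_1|\le s$, and also $|\xi_1|>s/2$ unless $s=1/N$. Cover $[-1,1]$ by disjoint intervals of length $s$. For each curve and each interval, list in order of time the incidences of our set with $x$ in that interval. Keep the first one and every $(8h_1)$-th after it. The kept set is dense. For a kept incidence, let $p_2$ be the point of the next kept one in its list, so that $h_2\ge8h_1$. Put $h_2=\infty$ if there is none.

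Suppose that $h_2\ge Ns$ for at least half of the kept incidences. Lemma \ref{lem:cell} applies to this half with $A=1$ and $H=Ns+h_1$. Since $|Y|\la N\le H/s$, on a dense subset there are $\tO(1)$ possibilities for $p_1$ given $p$. Keeping the most frequent one proves the lemma.

Otherwise $s>1/N$, and on a dense subset $H/2<h_2\le H$ for some $H\le2Ns$. The patterns $(p,p_1,p_2,h_1,h_2)$ are bent at scale $s$. Apply Lemma \ref{lem:cell} with $A=1$. On the resulting dense set there are $\la N$ choices for $p$, $\la Ns/H$ for the interval containing $Y$, then $\tO(1)$ for $(p_1,p_2)$, and at most $H$ for $h_2$. So there are $\la N^2s\la N^{2-\kappa}$ patterns, contrary to Lemma \ref{lem:cross}.
\end{proof}

\begin{lem}\label{lem:exist}
If $\cI$ is dense, then for some $\kappa>0$ a dense subset of $\cI$ has $\kappa$-close successors.
\end{lem}

\begin{proof}
Assume that this fails for every $\kappa$ and along every subsequence.

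\smallskip
\noindent\textbf{Step 1:} We find a dense subset and a constant $\nu\in(0,1/100]$ such that, within that subset,
\begin{gather}
\text{two incidences at the same point have }|\Delta Y|\ge1,\label{sep}\\
\text{two incidences on the same curve with }|h_1|\le B:=N^\nu\text{ have }|\xi_1|>N^{-1/20}.\label{far}
\end{gather}
Let $(w,p_1)$ be the incidence that follows $(w,p)$ in time. On a dense set it exists and $h_1\la1$. By our assumption, the median of $|\xi_1|$ on this set is $\approx1$. So on a dense set $h_1\le K$ and $|\xi_1|\ge1/K$, with $K\la1$. Let $(w,p_2)$ be the $\lceil8K^2\rceil$-th incidence after $(w,p)$. On a dense subset it exists and $h_2\le H$ with $H\la1$. These patterns are bent at scale $1$.

Apply Lemma \ref{lem:cell} with $s=2$ and $A=1$. On a dense subset, each pair $(p,\lfloor Y\rfloor)$ then corresponds to $\tO(1)$ patterns. By Lemma \ref{lem:cross}, $\ga N^2$ such pairs occur. Keep one incidence for each pair, and then only the more frequent parity of $\lfloor Y\rfloor$. This gives \eqref{sep}.

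Suppose that, for every $\nu>0$ and all large $N$, at least half of the remaining incidences are followed by one with $0<h_1\le N^\nu$ and $|\xi_1|\le N^{-1/20}$. Letting $\nu\to0$ slowly gives $\frac1{20}$-close successors, which is excluded. So for some $\nu\le1/100$, along a subsequence, at least half are not. Keeping these gives \eqref{far}.

\smallskip
\noindent\textbf{Step 2:} We localize. Tile the $(X,Y)$-plane by squares of side $B$, and assign each incidence to the square in which it takes place. Let $\cI_\square,\cP_\square,\cW_\square$ be the incidences, points and curves of a square. By Lemma \ref{lem:cell} with $s=K=2$ and $H=A=B$, we may assume that $\#\cP_\square\la B$ for all squares. Then $\#\cI_\square\la B^2$ by \eqref{sep}. There are $\la(N/B)^2$ relevant squares, and each curve meets $\la N/B$ of them. Hence
\[
\sum_\square(B\,\#\cW_\square+B^2)\la N^2\la\sum_\square\#\cI_\square .
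\]
So some square has $\#\cI_\square\approx B^2$ and $\#\cW_\square\la B$. From now on we use only its incidences.

Discard the points with less than half the average number of incidences. Each remaining point has $\ga B$ curves. Moreover $\ga B$ curves, which we call \emph{rich}, have $\ga B$ remaining points each. By Jensen's inequality, among $g\ge4/d$ subsets of density at least $d$ in a finite set, some three have an intersection of density at least $d^3/8$. Hence there is $g\la1$ such that any $g$ points include three with $\ga B$ common curves, and any $g$ rich curves include two with $\ga B$ common points.

\smallskip
\noindent\textbf{Step 3:} We find three almost collinear points with many common curves. Replace each curve by its affine approximation at one of its incidences, written as $(X_0+\alpha t,\,b+\rho\beta t)$. Here $X_0$ is the abscissa of the left side of the square, $t$ is the time minus a constant depending on the curve, and $b$ ranges in an interval of length $2B$. The incidences satisfy $|t|\la B$ and
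\[
y=X_0+\alpha t+x(b+\rho\beta t)+O(1/N).
\]
In the square $\psi$ varies by at most $B/N$. So by (S2) all the pairs $(\alpha,\beta)$ are within $\tO(N^{-1/4})$ of one ellipse. By the pigeonhole principle, some $g$ rich curves satisfy pairwise
\[
|\Delta b|\la B^{1/2},\qquad|\Delta\alpha|+|\Delta\beta|\la B^{-1/2}.
\]
Two of them, $w$ and $\bar w$, have $\ga B$ common points. At these points $|\bar t-t|\la B^{1/2}$, and $\bar t-t$ belongs to a fixed coset of $\Z$. Hence $\bar t-t$ takes the same value $t_0$ at $\ga B^{1/2}$ points. For these,
\begin{equation}\label{UV}
U(t)+xV(t)=O(1/N),\qquad U(t)=\bar\alpha(t+t_0)-\alpha t,\quad V(t)=\bar b-b+\rho\bar\beta(t+t_0)-\rho\beta t,
\end{equation}
and $\frac12\le|V(t)|\le2B$ by \eqref{sep}.

Keep at least half of these points, on which $V$ has constant sign, and order them by $t$. The quantities $t$, $\log|V|$ and $-U/V=x+O(1/N)$ are monotone, with ranges of length $\tO(B)$, $\tO(1)$ and $O(1)$. So there are $g$ consecutive points on which $t$ varies by $\tO(B^{1/2})$, while $\log|V|$ and $x$ vary by $\tO(B^{-1/2})$. Three of them, $p,p_1,p_2$, have $\ga B$ common curves. Let $h_1,h_2$ be their time differences on $w$. Subtracting the instances of \eqref{UV} gives $\xi_iV(t+h_i)=-h_i(U'+xV')+O(1/N)$. Therefore, with $\mu=-(U'+xV')/V(t)$,
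\begin{equation}\label{thin}
|h_i|\la B^{1/2},\qquad|\xi_i|\la B^{-1/2},\qquad\xi_i=\mu h_i+\tO(1/B).
\end{equation}

\noindent\textbf{Step 4:} Let $w^*$ be one of the common curves, and mark its data by a star. By \eqref{basic},
\[
h_i^*\alpha^*(1+\rho x_i\theta^*)=h_i\alpha(1+\rho x_i\theta)+\xi_i(Y-Y^*)+O(1/N),\qquad|Y-Y^*|\le B .
\]
By \eqref{thin}, $|h_i^*|\la B^{1/2}$, and replacing $x_i$ by $x$ and $\xi_i$ by $\mu h_i$ causes an error $\tO(1)$. So the integer vector $(h_1^*,h_2^*)$ is within $\tO(1)$ of the line $\R(h_1,h_2)$, and it takes $\la B^{1/2}$ values. Hence one pattern on $p,p_1,p_2$ is realized by $\ga B^{1/2}$ curves.

By \eqref{far}, $|\xi_1|>N^{-1/20}$. By Lemma \ref{lem:three}, two of these curves have $|\Delta\alpha|+|\Delta\beta|\la N^{-1/8}$. Then \eqref{basic} gives $|\Delta Y|\la N^{1/20}BN^{-1/8}\to0$ at $p$, contrary to \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
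Lemmas \ref{lem:exist} and \ref{lem:succ} give a dense set $\cI_1\subset\cI$ whose elements have successors in $\cI$, with point and time difference depending only on $p$. Apply them again, with $\cI_1$ in place of $\cI$, to get $\cI_2\subset\cI_1$. Some point $p$ has $\ga N$ incidences in $\cI_2$. Taking successors twice, we see that the corresponding curves realize one pattern with $0<h_1<h_2\la1$. By Lemma \ref{lem:three} and (S3), this forces $N^2\rho|\xi_1|\la1$. Then $|\eta_1|\la N|\xi_1|+1\la1$ by \eqref{basic}.
\end{proof}

\section{Chirality transition in the regime \texorpdfstring{$k_n\le\delta_n^{-1/4-c}$}{below the exponent 1/4+c}}

We first prove the rigidity estimate, and then deduce the $\Gamma$-limit from it.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
If the proposition is false, there are counterexamples with $c\to0$ and $\delta\to0$. Set $N=\eps^{-1/2}$ and use the notation of Section \ref{sec:inc}. We have a configuration $Q$ of $k\la N$ circles and an admissible chain with $F(u)\la1$. By Lemma \ref{lem:speed}, we also have an interval $J$ on which $|z^i|\approx v_i\approx1$, and at whose endpoints the values of $\hat z$ are at distance $\approx1$. By \eqref{MM}, over $\la N$ consecutive sites of $J$ the spin varies by $\tO(1/N)$ and $\hat z$ varies by $\tO(N^{-1/2})$.

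\smallskip
\noindent\textbf{Step 1:} (Windows.) Assign to each site $i\in J$ a circle $(q^i)^\perp$, $q^i\in Q$, containing $u^i$. Cut $J$ into consecutive blocks, ending each block at the first site whose circle has already occurred in it. Drop the last block if it is incomplete. Blocks have at most $k+1$ sites. Let $\zeta_s\in Q$ be the normal of the repeated circle of the $s$-th block, with the sign given by Lemma \ref{lem:chord}. The first and the last $\zeta_s$ are at distance $\approx1$.

Erase the loops of the sequence $(\zeta_s)$. This leaves a path with the same endpoints and at most $2k$ steps, each of the form $\zeta_s\to\zeta_{s+1}$. To such a step we associate the \emph{window} $w$ formed by the blocks $s$ and $s+1$. We write $\zeta_w=\zeta_s$ and $\zeta_w^+=\zeta_{s+1}$, choose a spin $P_w\perp\zeta_w$ of the window, and set $\ell_w=(\eps\,\#w\,F(w))^{1/2}$. A site belongs to at most two windows, and a circle occurs at most four times in a window. For $i\in w$ we have
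\begin{equation}\label{win}
|\hat z^i-\zeta_w|+|\hat z^i-\zeta_w^+|\la\ell_w\la N^{-1/2},\qquad|\zeta_w^+\cdot P_w|\la\ell_w/N .
\end{equation}
The first bound follows from \eqref{MM} and Lemma \ref{lem:chord}. For the second, note that $\zeta_w^+$ is orthogonal to some spin of $w$, and that $|\zeta_w^+\cdot(u^{i+1}-u^i)|\la\eps\ell_w$ because $u^{i+1}-u^i\perp z^i$. For any family $\cA$ of windows, the Cauchy-Schwarz inequality gives
\begin{equation}\label{length}
\sum_{w\in\cA}\ell_w\la\frac1N\Big(\sum_{w\in\cA}\#w\Big)^{1/2}\la1 .
\end{equation}
In Steps 2 and 3 we prove the following statement.

\smallskip
\noindent\textbf{Claim.} \emph{Let $f\colon\Sf^2\to\R$ have Lipschitz constant $\tO(1)$. Let $\cA$ be a family of windows such that the intervals with endpoints $f(\zeta_w),f(\zeta_w^+)$, $w\in\cA$, cover a set of measure $\ga1$. Then there are $q\in\Sf^2$, a vector $a\perp q$ with $|a|\approx1$, and $\ga N$ windows of $\cA$ whose values $f(\zeta_w)$ are $1/N$-separated and which satisfy}
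\begin{equation}\label{res}
|P_w\cdot q|\la1/N,\qquad|\zeta_w\times q|\approx1,\qquad|\zeta_w\times q|^2=\zeta_w\cdot a+\tO(N^{-1/4}).
\end{equation}

\noindent\textbf{Step 2:} (Selection of sites.) The windows with $F(w)>K/N$ or $\#w<N/K$ contain $\la N^2/K$ sites in total. By \eqref{length}, for a large enough $K\la1$ we can discard them and lose at most half of the covered measure. The others have $\#w\approx N$ and $\ell_w\la1/N$. Keep a maximal subfamily with $1/N$-separated values $f(\zeta_w)$. It has $\ga N$ elements, and
\begin{equation}\label{nc}
\text{a ball of radius }r\ge1/N\text{ contains }\la rN\text{ of the points }\zeta_w .
\end{equation}
In each of these windows keep one site for each circle that occurs. This gives $\ga N^2$ pairs $(w,i)$. With a new large $K\la1$, we discard three kinds of pairs.
\begin{itemize}
\item[(a)] Those with $|\zeta_w\times q^i|\le1/K$. By \eqref{nc} there are $\la N^2/K$ of them.
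\item[(b)] Those for which $\sum_{l\in w,\,|l-i|\le h}|z^l-z^{l-1}|>K\eps h$ for some $h\ge1$. By \eqref{MM} and the weak-type Hardy-Littlewood maximal inequality, there are at most $C\ell_w/(K\eps)\la N/K$ of them in each window.
\item[(c)] Of the remaining pairs, those with $\big||z^i|-1\big|>N^{-1/4}$. By Lemma \ref{lem:speed} their sites lie in $\la N^{1/2}$ unit intervals. These sites have $|\hat z^i\times q^i|\ge1/(2K)$. So by \eqref{MM} and Lemma \ref{lem:chord}, two of them with the same circle are at distance $\ga1/\eps$. Hence there are $\la N^{3/2}$ such pairs.
\end{itemize}
There remain $\ga N^2$ pairs. For each of them we choose the sign of $q^i$ so that
\begin{equation}\label{transv}
(z^i\times u^i)\cdot q^i=|z^i\times q^i|\ge1/(2K),
\end{equation}
which is possible because $z^i,q^i\perp u^i$. We call $(w,q^i)$ an incidence, with time $i$.

\smallskip
\noindent\textbf{Step 3:} (Reduction to a system.) Let $d_0=c_0/K$, with $c_0$ a small absolute constant. Keeping $\ga N^2$ incidences, we may assume that the $P_w$ lie in one set of diameter $d_0$, and the $q^i$ in another. Fix $1/N\le\ell\la1/N$ such that $|u^i-P_w|\le\ell$ for all $i\in w$.

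By H\"older's inequality there are $\ga N^4$ quadruples $(w_1,w_2,w,q)$ in which the three windows are incident to $q$. By symmetry, at least half of them satisfy $|P_w-P_{w_1}|\le\phi:=|P_{w_2}-P_{w_1}|$. Fix $w_1,w_2$ that occur in $\ga N^2$ of these, and keep only the corresponding incidences $(w,q)$. The remaining normals satisfy $|q\times(P_{w_1}\times P_{w_2})|\le2\ell$. So they form a set of diameter at most
\[
\rho:=C\min\{d_0,\ell/\phi\}\in[1/N,1].
\]
Choose an orthonormal frame in which $e_1=P_{w_1}$ and $e_3$ is the normalized projection of one of these normals onto $e_1^\perp$. Define coordinates by
\[
q\parallel e_3+\rho x\,e_2-\eps y\,e_1,\qquad u^i\parallel e_1+(\eps Y^i/\rho)\,e_2+\eps X^i\,e_3 .
\]
Then $u^i\perp q$ reads $X^i+xY^i=y$. We have $|x|\le1$ if $C$ is large, and $|y|\la N$. Also $|Y^i|\le C\rho(\phi+\ell)/\eps\la N$, and hence $|X^i|\la N$.

By \eqref{diff}, the second differences of $(X^i,Y^i/\rho)$ are $\la|z^i-z^{i-1}|+\eps$. Drop the windows with only one incidence left. Between consecutive incidence times of any other window, interpolate $(X,Y)$ by cubic polynomials whose value and derivative at an incidence time $i$ are $(X^i,Y^i)$ and $(X^{i+1}-X^i,Y^{i+1}-Y^i)$. By (b), the first differences of $(X^l,Y^l/\rho)$ differ from those at $i$ by $\tO(\eps|l-i|)$. So the resulting $C^{1,1}$ curves have $|\alpha'|+|\beta'|\la\eps=N^{-2}$.

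We check the other conditions of Definition \ref{def:system} at incidence times, which suffices. There $|\psi|\le Cd_0$, $|\beta|\le C$ and $\alpha=(z^i\times u^i)\cdot q^i+O(d_0)$. So \eqref{transv} gives (S1) if $c_0$ is small. Moreover
\[
z^i=\frac{(e_1+\psi e_2)\times(\beta e_2+\alpha e_3)}{1+\psi^2}+\tO(1/N).
\]
Together with (c), this gives (S2). It also shows that $\zeta_w$ is a Lipschitz function of $(\psi,\theta)$ up to an error $\tO(1/N)$. So \eqref{nc} gives (S3).

Theorem \ref{thm:inc} now provides normals $q,q_1$ with $|q-q_1|\la\eps$, an integer $0<h\la1$, and $\ga N$ windows with an incidence time $i$ such that $u^i\perp q$ and $u^{i+h}\perp q_1$. Write $q_1\parallel q+\eps hb$ with $b\perp q$ and $|b|\la1$. By \eqref{diff} and (b), $u^{i+h}=u^i+\eps h\,z^i\times u^i+\tO(\eps^2)$. Therefore
\[
b\cdot u^i+(z^i\times u^i)\cdot q=\tO(\eps).
\]
By \eqref{transv}, $u^i=q\times z^i/|q\times z^i|$. Hence $|z^i\times q|^2=z^i\cdot a+\tO(\eps)$ with $a=q\times b$. In view of (a), (c) and \eqref{win}, this proves \eqref{res} and $|a|\approx1$. The Claim follows.

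\smallskip
\noindent\textbf{Step 4:} (A second family of windows.) Apply the Claim to the family of all windows, with $f$ the distance from the starting point of the path. We obtain $q$, $a$ and a family $\cA_1$ satisfying \eqref{res} and \eqref{nc}. In an orthonormal frame with first vector $\hat a$ and third vector $q$, write
\[
\zeta=(r\cos\varphi,r\sin\varphi,\zeta_3),\qquad R(\varphi)=|a|\cos\varphi .
\]
At the points $\zeta_w$, $w\in\cA_1$, we have $r\ge2r_0$ for some $r_0\approx1$, and $r=R(\varphi)+\tO(N^{-1/4})$. From now on let $f(\zeta)=\zeta\cdot a/\max\{r,r_0\}$. It equals $R(\varphi)$ where $r\ge r_0$.

By \eqref{win} and \eqref{length} we can cut the path into $\la N^{1/16}$ pieces of length at most $N^{-1/16}$. Let $\cB$ consist of all windows of the pieces that meet $\cA_1$. For $w\in\cB$, both $\zeta_w$ and $\zeta_w^+$ satisfy
\begin{equation}\label{near}
r\ge r_0,\qquad r=R(\varphi)+\tO(N^{-1/16}).
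\end{equation}
Let $E$ be the set covered by the intervals with endpoints $f(\zeta_w),f(\zeta_w^+)$, $w\in\cB$. It is a union of $\la N^{1/16}$ intervals. Each $\zeta_w$ with $w\in\cA_1$ is within $\tO(N^{-1/8})$ of the image of $E$ under one of the four maps
\[
t\mapsto\Big(t^2/|a|,\ \pm t\sqrt{1-t^2/|a|^2},\ \pm\sqrt{(1-t^2)_+}\Big).
\]
Their derivatives are $\la1+|t-1|^{-1/2}+|t-|a||^{-1/2}$, so the images have total length $\la|E|^{1/2}$. By \eqref{nc}, $N\la\#\cA_1\la N(|E|^{1/2}+N^{1/16-1/8})$. Thus $|E|\ga1$.

The vector $\zeta_w\times\zeta_w^+$ has length $\la\ell_w$, and its component orthogonal to $P_w$ has length $|\zeta_w^+\cdot P_w|$. Its component along $q$ is $rr^+\sin(\varphi^+-\varphi)$. So \eqref{win} and \eqref{near} give, for $w\in\cB$,
\[
|f(\zeta_w^+)-f(\zeta_w)|\la|(\zeta_w\times\zeta_w^+)\cdot q|\la\ell_w\big(|P_w\cdot q|+1/N\big).
\]
By \eqref{length}, for a large enough $K\la1$ the windows of $\cB$ with $|P_w\cdot q|\le1/K$ cover at most half of $E$. Apply the Claim to the other windows of $\cB$. We obtain $\tilde q$, $\tilde a$ and a family $\cA_2\subset\cB$. Since $|P_w\cdot q|>1/K$ and $|P_w\cdot\tilde q|\la1/N$ on $\cA_2$, we have $|q\times\tilde q|\approx1$.

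\smallskip
\noindent\textbf{Step 5:} (Conclusion.) With $e=(\cos\varphi,\sin\varphi,0)$, define the trigonometric polynomials
\[
A_0=1-R^2(e\cdot\tilde q)^2-(1-R^2)(q\cdot\tilde q)^2-R\,e\cdot\tilde a,\qquad A_1=2R(e\cdot\tilde q)(q\cdot\tilde q)+q\cdot\tilde a .
\]
For $w\in\cA_2$ we have $1-(\zeta_w\cdot\tilde q)^2-\zeta_w\cdot\tilde a=\tO(N^{-1/4})$. By \eqref{near} and $\zeta_3^2=1-r^2$, this gives $A_0-\zeta_3A_1=\tO(N^{-1/16})$ at $\zeta_w$, and then
\[
T(\varphi):=A_0^2-(1-R^2)A_1^2=\tO(N^{-1/16}).
\]
The polynomial $A_0$ has degree $4$, and its coefficient of $e^{4\mathrm i\varphi}$ has modulus $|a|^2|q\times\tilde q|^2/16\approx1$. The polynomial $(1-R^2)A_1^2$ has degree at most $6$. Hence $|T(\varphi)|\approx\prod_{l=1}^{16}|e^{\mathrm i\varphi}-\omega_l|$ for some $\omega_l\in\mathbb C$. So the angles $\varphi$ of the points $\zeta_w$, $w\in\cA_2$, lie in $16$ arcs of length $\tO(N^{-1/256})$. This is impossible, because the $\ga N$ values $f(\zeta_w)=|a|\cos\varphi$ are $1/N$-separated.
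\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use only that $k_n\eps_n\to0$, together with the following consequence of Proposition \ref{prop:rigid}.
\begin{itemize}
\item[(R)] Along any sequence of admissible chains with bounded energy, the oscillation of $\hat z_n$ tends to zero on intervals of sites where $|z_n|$ is bounded below by a positive constant.
\end{itemize}

\noindent\textbf{Compactness.} Let $F(u_n)\le C$. By Lemma \ref{lem:speed}, $z_n$ is uniformly bounded, and for each $\eta\in(0,1)$ we have $\big||z_n|-1\big|\le\eta$ outside boundedly many unit intervals. Each of these has length $O(\lambda_n/\eps_n)\to0$ in $I$. By (R), a subsequence of $z_n$ converges in $L^1$ to a piecewise constant map into $\Sf^2$ with finitely many jumps. Among $k_n+1$ consecutive spins two lie on the same circle. So by \eqref{MM} and Lemma \ref{lem:chord} the limit takes values in $\overline Q$.

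\smallskip
\noindent\textbf{Lower bound.} Let in addition $z_n\to z$ in $L^1$. Around the jumps of $z$ choose disjoint intervals of sites, at whose endpoints $z_n$ tends to the two traces. By (R), the minimum of $|z_n|$ on each of them tends to zero. By \eqref{MM}, $m_i=t^2+O(\sqrt{\eps_n})$ for all $t$ between $|z_n^{i-1}|$ and $|z_n^i|$, and $F_i\ge2|1-m_i|\,|z_n^i-z_n^{i-1}|$. As in the usual Modica-Mortola estimate, each interval therefore carries energy at least $4\int_0^1(1-t^2)\,dt-o(1)=\frac83-o(1)$.

\smallskip
\noindent\textbf{Upper bound.} We use the transition profile of \cite{CiSol,CRS}. Let $z$ have successive values $\zeta_l$ and jump points $x_l$. Choose $\zeta_l^n\in Q_n$ tending to $\zeta_l$, and $P_l^n\in\Sf^2$ orthogonal to $\zeta_l^n$ and $\zeta_{l+1}^n$. Given $\eta>0$, a truncation of $\tanh$ provides a Lipschitz function $g\colon[0,\infty)\to[0,1]$ with $g(0)=0$, $g=1$ outside a compact set, and $\int(1-g^2)^2+(g')^2\le\frac43+\eta$.

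Put $t_l=x_lL\tau$, and note that $L\tau\to\infty$. On the $l$-th of the intervals into which these times divide $[0,L\tau]$, let $\gamma$ run along the circle $(\zeta_l^n)^\perp$, positively about $\zeta_l^n$, with speed $g(\operatorname{dist}(t,\{t_j\}_j))$. Between two jump times, add to the speed a tent function supported in the middle third, with integral in $[0,2\pi)$, so that $\gamma(t_l)=P_l^n$ for all $l$. These corrections have height $O(1/(L\tau))$ and cost $o(1)$. The curve is $C^{1,1}$ because it stops at each $t_l$. The sampled chain has $v_0=v_{L-1}=1$, and its chirality tends to $z$ in $L^1$. By Lemma \ref{lem:sample} its energy is at most $(\frac83+2\eta)\#S(z)+o(1)$. Let $\eta\to0$.
\end{proof}

\section{Chirality transition in the regime \texorpdfstring{$k_n\simeq\delta_n^{-20/79}$}{of the exponent 20/79}}

As in \cite[Section 6]{CRS}, the spins will pass from one circle to the next through a family of auxiliary circles, one per step, and each family will be used many times. The new point is to do this at almost unit speed.

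A \emph{gate} is a smooth curve $q\colon[0,\ell]\to\R^3$ with $|q(0)|=1$. For a unit vector $\zeta$ not parallel to any $q(t)$, the point $\gamma_\zeta(t)=\zeta\times q(t)/|\zeta\times q(t)|$ lies on $q(t)^\perp$. It runs along the circle $\zeta^\perp$ with angular velocity
\begin{equation}\label{v}
v(\zeta,t)=\frac{\zeta\cdot(q\times q')}{|\zeta\times q|^2}.
\end{equation}

\begin{lem}\label{lem:gate}
Let $\zeta^*$ be the normalization of $\zeta+\vartheta q(0)$. Assume that $|v|+|\partial_tv|\le C$ on $[0,\ell]$ for both $\zeta$ and $\zeta^*$, and that $\ell,|\vartheta|$ are small. Then there is a smooth curve $\gamma$ on $\Sf^2$ with $\gamma(t)\perp q(t)$, equal to $\gamma_\zeta$ near $0$ and to $\gamma_{\zeta^*}$ near $\ell$, such that
\[
|\gamma'-\gamma_\zeta'|\le C'(\ell+|\vartheta|),\qquad\int_0^\ell|\gamma''+\gamma|^2\,dt\le C'(\ell+\vartheta^2/\ell).
\]
\end{lem}

\begin{proof}
Let $D=\gamma_{\zeta^*}-\gamma_\zeta$. Then $D(0)=0$ and $|D''|\le C'$. By \eqref{v}, $v(\zeta^*,0)=|\zeta+\vartheta q(0)|\,v(\zeta,0)$, so $|D'(0)|\le C'|\vartheta|$. Let $\chi$ be a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$. For $j\le2$, the $j$-th derivative of $\chi(t/\ell)D(t)$ is $O((\ell+|\vartheta|)\ell^{1-j})$. Take for $\gamma$ the normalization of $\gamma_\zeta+\chi(t/\ell)D$.
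\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose $\sigma$ with $1/\sigma$ an integer and $\sigma^{79}/\eps\to1$, and put $\Lambda=\sigma^{-2}$. All constants below are absolute. We first move the chirality along the short arc
\[
\zeta(s)=\Big(\cos s\,\sqrt{1-\Lambda^{-2}\cos^2s},\ \ \Lambda^{-1}\cos^2s,\ \ \sin s\Big),\qquad\frac\pi4\le s\le\frac\pi4+\sigma .
\]
It is $O(1/\Lambda)$-close in $C^4$ to the great circle $\zeta^0(s)=(\cos s,0,\sin s)$.

\smallskip
\noindent\textbf{Step 1:} (The main gate.) Let $q(t)=(\Lambda t+\Lambda^2t^2,\ \sqrt2\Lambda t^2,\ 1)$ for $0\le t\le\sigma^{40}$. For $\zeta=\zeta(s)$, formula \eqref{v} gives $v(\zeta,0)=\Lambda\zeta_2/(1-\zeta_3^2)=1$ and
\[
\partial_tv(\zeta,0)=\frac{2\Lambda^2\zeta_2-2\sqrt2\Lambda\zeta_1+2\Lambda\zeta_1\zeta_3}{1-\zeta_3^2}=2\Lambda\,\frac{\cos s+\sin s-\sqrt2}{\cos s}+O(1/\Lambda)=O(1).
\]
The derivatives of $v$ and $\partial_tv$ with respect to $(\zeta,t)$ are $O(\Lambda^3)$. So for all $\zeta$ within $O(\sigma^{40})$ of the arc, $v=1+O(\sigma^{20})$ and $\partial_tv=O(1)$ throughout the gate.

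\smallskip
\noindent\textbf{Step 2:} (The correcting gates.) Divide the range of $s$ into $\sigma^{-4}$ intervals $[s_0,s_0+\sigma^5]$. For each of them we look for a unit vector $\tilde q$ and a vector $a\perp\tilde q$ such that
\[
G(s)=1-(\zeta(s)\cdot\tilde q)^2-\zeta(s)\cdot a
\]
vanishes at $s_0$ together with its first three derivatives. Let $f_1=\zeta^0(s_0)$, $f_2=(\zeta^0)'(s_0)$ and $t=s-s_0$. For $\zeta^0$ in place of $\zeta$, the pair $\tilde q=(f_2+e_2)/\sqrt2$, $a=f_1$ is a solution, since it gives $G=\frac12(1-\cos t)^2$.

Nearby pairs $(\tilde q,a)$ are parametrized by their four components along $f_1,f_2$. The derivatives of $G$ with respect to these components are
\[
-\sqrt2\sin t\cos t,\qquad-\sqrt2\sin^2t,\qquad-\cos t,\qquad-\sin t .
\]
Their Taylor polynomials of order three are linearly independent. The implicit function theorem gives a solution for $\zeta$ at distance $O(1/\Lambda)$, and then $G=O(\sigma^{20})$ on $[s_0,s_0+\sigma^5]$.

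The correcting gate of this interval is $t\mapsto\tilde q+t\,a\times\tilde q$, for $0\le t\le\sigma^{44}$. By \eqref{v}, it has $v(\zeta(s),0)=1-G(s)/|\zeta(s)\times\tilde q|^2$, and the denominator is close to $1$. So again $v=1+O(\sigma^{20})$ and $\partial_tv=O(1)$, for all $\zeta$ within $O(\sigma^{40})$ of this part of the arc.

\smallskip
\noindent\textbf{Step 3:} (One cycle.) We pass from $\zeta=\zeta(s)$ to $\zeta^+=\zeta(s+\sigma^{40})$, with both parameters in one of the intervals of Step 2. We have $|\det(\zeta,e_3,\tilde q)|=\frac12+o(1)$ and $\det(\zeta,e_3,\zeta^+)=O(\sigma^{40}/\Lambda)$. Hence $\zeta^+$ is a positive multiple of
\[
\zeta+\vartheta e_3+\tilde\vartheta\tilde q,\qquad\text{with}\quad\vartheta=O(\sigma^{40}),\quad\tilde\vartheta=O(\sigma^{42}).
\]
We apply Lemma \ref{lem:gate} first in the main gate and then in the correcting gate. The two costs are $O(\sigma^{40})$ and $O(\sigma^{44}+\sigma^{84-44})=O(\sigma^{40})$.

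From the exit of one gate to the entrance of the next, $\gamma$ runs along the current circle and makes any desired positive number of additional full turns. We must match two speeds of the form $1+O(\sigma^{20})$, and we want to enter the next gate at a time in $\tau\Z$. Since $\tau\ll\sigma^{20}$, this can be done with a speed that equals $1$ outside the first and last unit of time and differs from $1$ by $O(\sigma^{20})$ in $C^1$. The cost is again $O(\sigma^{40})$.

\smallskip
\noindent\textbf{Step 4:} (Counting.) The arc is covered in $\sigma^{-39}$ cycles, at total cost $O(\sigma)$. Inside a gate, the sampled spins lie on the circles $q(j\tau)^\perp$, $0\le j\le\ell/\tau$, which are the same at each passage. Counting the circles traveled between gates, those of the main gate and those of the correcting gates, we have used
\[
O\big(\sigma^{-39}+\sigma^{40}/\tau+\sigma^{-4}\sigma^{44}/\tau\big)=O(\sigma^{-39})
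\]
circles. Now join $\lfloor\Phi/\sigma\rfloor$ rotated copies of the arc, with their endpoints in order on a fixed great circle. This takes at most $C\Phi\sigma^{-40}$ circles and, by Lemma \ref{lem:sample}, energy at most $C\Phi$. For a small absolute $\Phi>0$, these numbers are at most $\delta^{-20/79}$ and $1$.

The available time is $L\tau\ge\delta^{-3/10}\gg\sigma^{-40}$. We choose the numbers of turns so that the passages through the gates are equally spaced in $[0,L\tau]$, up to bounded errors, and we use speed $1$ near both ends. Then $v_0=v_{L-1}$, and the chiralities converge uniformly to a constant speed parametrization of an arc of length $\Phi$.
\end{proof}

\section{Chirality transition in the clock model}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
\textbf{Part (i).} It suffices to verify (R). Let $F(u)\le C$ and $\eta\le|z^i|\le C$ on an interval $J$. The constants $C,c_1>0$ may depend on these bounds and change from line to line. Put $\kappa=k\eps\to0$, and let $r_i$ be the distance of $u^i$ from the polar axis.

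Call $i$ a \emph{switch} if $\hat z^i\notin Q$. In that case $u^i$ and $u^{i+1}$ lie on different circles, so
\begin{equation}\label{switch}
|z_3^i|\ge r_ir_{i+1}\sin(\pi/k)/\eps\ge r_ir_{i+1}/\kappa .
\end{equation}
Hence $r_i,r_{i+1}\le r_*:=C\sqrt\kappa$ at a switch. If neither $i-1$ nor $i$ is a switch and $r_i>0$, then $\hat z^i=\hat z^{i-1}$. Indeed only one circle contains $u^i$, and $|z^i-z^{i-1}|\le C\sqrt\eps$. So $\hat z$ changes only during \emph{passages}, by which we mean maximal subintervals of $J$ on which $r_i\le r_*$.

By \eqref{diff} and \eqref{MM}, $u^j-u^i=t\,z^i\times u^i+O(t^{3/2})$ for $0\le t=\eps(j-i)\le1$. Therefore a passage has at most $Cr_*/\eps$ sites, and $\max\{r_i,r_j\}\ge c_1\eps|j-i|$ within it. By \eqref{MM}, the passages that contain an endpoint of $J$ change $\hat z$ by at most $C\sqrt{r_*}$, and the same bound holds for the oscillation inside any passage.

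Consider any other passage. It joins two values in $Q$. Suppose they are at distance $\vartheta>0$, so that $\vartheta\ge1/k$. Let $i$ and $j$ be its first and last sites $l$ with $\hat z^l\ne\hat z^{l-1}$, and let $h=j-i+1$. We claim that
\begin{equation}\label{two}
F([i,j])\ge c_1\frac{\vartheta^2}{h\eps},\qquad F([i,j])\ge c_1\frac{h^2}{k^2\eps}.
\end{equation}
The first bound follows from \eqref{MM}, and it implies the second when $h$ is bounded. For large $h$, reversing the chain if necessary, we may assume that $r_i,r_{i+1}\ge c_1\eps h$. Since $\hat z^{i-1}\in Q$, we have $z_3^{i-1}=0$, and $i$ is a switch. Since $z^i-z^{i-1}\perp u^i$, we have $|z_3^i|\le r_i|z^i-z^{i-1}|$. Now \eqref{switch} gives $|z^i-z^{i-1}|\ge c_1h/k$, which proves the second bound.

The geometric mean of the bounds \eqref{two} gives $\vartheta\le C\kappa F([i,j])$. Summing over the passages, the oscillation of $\hat z$ on $J$ is at most $C\kappa+C\sqrt{r_*}\to0$.

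\smallskip
\noindent\textbf{Part (ii).} Let $\Phi$ be the angle between $z^-$ and $z^+$, and choose a multiple $\vartheta$ of $\pi/k$ with $\eps\le\vartheta\le C\eps$. Let the spins advance by the angle $\tau$ along a circle whose normal tends to $z^-$, and reach the north pole at the site closest to the jump. Then let them make $\lfloor\Phi/\vartheta\rfloor$ full revolutions with angular step $2\pi/\lfloor2\pi/\tau\rfloor=\tau+O(\eps^2)$. At each return to the pole, rotate the circle by $\vartheta$, so that its normal moves towards $z^+$. Afterwards continue with the step $\tau$.

By \eqref{MM}, each return costs at most $C\vartheta^2/\eps\le C\vartheta$. The changes of step and the terms $\eps(1-m_i)^2$ contribute $O(\eps)$ in total. So the energy is at most $C\Phi+o(1)$. The transition takes $O(\eps^{-2})$ sites, which occupy a length $O(\lambda_n/\delta_n)\to0$ in $I$. Hence the chiralities converge to $z$ in $L^1$.
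\end{proof}

\end{document}
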